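\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\e}[1]{\mathrm{e}\!\left(#1\right)}
\newcommand{\tha}{\tfrac12}
\newcommand{\Drat}{D_{\mathrm{rat}}}
\newcommand{\sma}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of the tail dichotomy\\ for quadratic Weyl sums with rational parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
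\maketitle

\begin{abstract}
Cellarosi and Osman showed that the limiting distribution of a normalised quadratic Weyl sum with rational parameters, or of a product of two such sums, either has compact support or has a tail asymptotic to an explicit multiple of $R^{-4}$. We give a short proof, for both regular and sharp cut-offs. By Poisson summation, the sum can be large only near fractions whose numerator and denominator satisfy one linear congruence. The support is compact when the congruence has no solutions. Otherwise the tail is the density of the solutions times the area of a planar region. Dynamics is used only for the existence of the limit, through the classical equidistribution of horocycles. For sharp cut-offs the argument also improves the relative error from $O_\varepsilon(R^{-2+\varepsilon})$ to $O(R^{-2})$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the quadratic Weyl sums
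\begin{align}
S_N(x;\alpha,\beta)=\sum_{n=1}^N\e{\left(\tha n^2+\beta n\right)x+\alpha n},\qquad \e{z}=e^{2\pi iz}.
\end{align}
The pair $(\alpha,\beta)$ is fixed, and $x$ is drawn from a Borel probability measure $\lambda$ on $\R$. Throughout, $\lambda$ is an arbitrary absolutely continuous measure of this kind.

The behaviour of such sums near rational $x$ was analysed by Hardy--Littlewood \cite{HL}, Mordell \cite{Mo} and Fiedler--Jurkat--K\"orner \cite{FJK}. For $\alpha=\beta=0$, Jurkat--van Horne \cite{JvH} proved that $N^{-1/2}|S_N|$ has a limiting distribution. Marklof \cite{Ma} obtained the limit in $\C$ from the equidistribution of horocycles; its tail is asymptotic to $\frac{4\log 2}{\pi^2}R^{-4}$. For $(\alpha,\beta)\notin\Q^2$, Cellarosi--Marklof \cite{CM} found the tail $\frac{6}{\pi^2}R^{-6}$. Cellarosi--Griffin--Osman \cite{CGO} proved both asymptotics with relative error $O_\varepsilon(R^{-2+\varepsilon})$. The remaining rational pairs were treated by Cellarosi--Osman \cite{CO}, whose theorems we reprove here. For sums in several variables, see the recent work of Griffin--Marklof--Osman \cite{GMO}.

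We keep the terminology of \cite{CO}.

\begin{defin}
The \emph{denominator} of $(\alpha,\beta)\in\Q^2$ is the least $q\geq1$ with $q\alpha,q\beta\in\Z$. Write $q=2^\ell m$ with $m$ odd. The pair has \emph{type $\mathscr C$} if $\ell=1$ and $q\alpha$, $q\beta$ are both odd, and \emph{type $\mathscr H$} otherwise. With $\psi(n)=n\prod_{p|n}(1+\frac1p)$, put
\begin{align}
C(q)=\frac{2}{\psi(m)}\quad\text{if }\ell\leq1,\qquad\quad C(q)=\frac{1}{2^{\ell-1}\psi(m)}\quad\text{if }\ell\geq2.
\end{align}
\end{defin}

\begin{theorem}[Sharp cut-offs]\label{thm-sharp}
Fix $(\alpha,\beta)\in\Q^2$ with denominator $q$, and $r\geq1$. As $N\to\infty$, the random variable $Z_N=\frac1N S_N\overline{S_{\lfloor rN\rfloor}}(\,\cdot\,;\alpha,\beta)$ converges in law to a limit that is independent of $\lambda$. There is $R_0=R_0(q,r)$ such that the following holds for every $R>R_0$.
\begin{itemize}
\item[(i)] For type $\mathscr C$, we have $\lim_{N\to\infty}\lambda\{|Z_N|>R^2\}=0$.
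\item[(ii)] For type $\mathscr H$, we have
\begin{align}
\lim_{N\to\infty}\lambda\{|Z_N|>R^2\}=\frac{C(q)\Drat(r)}{\pi^2R^4}\left(1+O_{q,r}(R^{-2})\right),
\end{align}
where $\Drat(1)=2\log2$ and, for $r>1$,
\begin{align}\label{D(r)}
\Drat(r)=2r\coth^{-1}(r)+\tha\log(r^2-1)+\tfrac{r^2}{2}\log\left(1-r^{-2}\right).
\end{align}
\end{itemize}
\end{theorem}

The case $r=1$ describes the tail of $N^{-1/2}|S_N|$. The main theorem of \cite{CO} is the counterpart of Theorem \ref{thm-sharp} for the weighted sums
\begin{align}
S_N^f(x;\alpha,\beta)=\sum_{n\in\Z}f\!\left(\frac nN\right)\e{\left(\tha n^2+\beta n\right)x+\alpha n}.
\end{align}
To state it, let $f_\phi(w)=f(w\cos\phi)$ for $\phi\in\pi\Z$, and otherwise
\begin{align}\label{fphi}
f_\phi(w)=|\sin\phi|^{-1/2}\int_\R\e{\frac{\frac12(w^2+t^2)\cos\phi-wt}{\sin\phi}}f(t)\de t.
\end{align}
For $\eta>1$, the class $\mathcal S_\eta$ of \emph{regular} cut-offs is defined by the condition
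\[
\kappa_\eta(f)=\sup_{w,\phi}\,(1+w^2)^{\eta/2}|f_\phi(w)|<\infty.
\]
The Fourier transform $f_{\pi/2}$ of such an $f$ is integrable, and $f$ always means the continuous representative. Finally, set
\begin{align}\label{def-h}
h(\phi)=|(f_1)_\phi(0)\,(f_2)_\phi(0)|,\qquad \Drat(f_1,f_2)=\int_0^\pi h(\phi)^2\de\phi.
\end{align}

\begin{theorem}[Regular cut-offs]\label{thm-regular}
Fix $(\alpha,\beta)\in\Q^2$ with denominator $q$, and $f_1,f_2\in\mathcal S_\eta$ with $\eta>1$. As $N\to\infty$, the random variable $Z_N=\frac1N S_N^{f_1}\overline{S_N^{f_2}}(\,\cdot\,;\alpha,\beta)$ converges in law to a limit that is independent of $\lambda$. There is $R_0$ such that the following holds for every $R>R_0$.
\begin{itemize}
\item[(i)] For type $\mathscr C$, we have $\lim_{N\to\infty}\lambda\{|Z_N|>R^2\}=0$.
\item[(ii)] For type $\mathscr H$, we have
\begin{align}
\lim_{N\to\infty}\lambda\{|Z_N|>R^2\}=\frac{C(q)\Drat(f_1,f_2)}{\pi^2R^4}\left(1+O(R^{-2\eta})\right).
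\end{align}
\end{itemize}
Both $R_0$ and the implied constant are explicit in $q,\eta,\kappa_\eta(f_1),\kappa_\eta(f_2)$. Moreover, $\Drat(f_1,f_2)>0$ if and only if neither $f_1$ nor $f_2$ is odd.
\end{theorem}

\begin{remark}\label{rk-compare}
These are Theorems 7.2.2 and 7.1.1 of \cite{CO}, with three differences. First, the relative error for sharp cut-offs is $O_\varepsilon(R^{-2+\varepsilon})$ there. Second, the positivity of the leading constant is stated there without the necessary exclusion of odd cut-offs. Third, convergence in law gives the convergence of $\lambda\{|Z_N|>R^2\}$ only if the limit puts no mass on the circle of radius $R^2$. This holds automatically for all but countably many $R$, and it is used without verification in \cite[Corollary 4.1.4]{CO}. We verify it in Section \ref{sec-atoms}, which has no other purpose.
\end{remark}

The proof in \cite{CO} works on a torus bundle over a homogeneous space with two cusps. It classifies and counts the orbits of rational points under the theta group, proves an equidistribution theorem for horocycle lifts, and intersects the orbits with certain lines, which leads to five cases. Sharp cut-offs are then reached by a dyadic smoothing argument, outlined in \cite{CO} and modelled on \cite[Sections 5--8]{CGO}. A second proof of Theorem \ref{thm-regular}(i), again based on these orbits, is given in \cite{CO2}.

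None of these steps is needed here. Near a reduced fraction $-d/c$, Poisson summation turns the Weyl sum into a sum over frequencies $k\in\Z+\theta$, where $\theta=\alpha c-\beta d-\frac12cd$. Only the frequency $k=0$ can make the sum large. It is present exactly when
\begin{align}\label{congruence}
(\alpha+\tha)c-(\beta+\tha)d\equiv\tha\pmod 1.
\end{align}
Both the dichotomy and the constant $C(q)$ can be read off from this congruence.

The tools are classical. Expanding at rationals is the method of \cite{HL,FJK,JvH}, and Proposition \ref{prop-sharp} is an estimate of the kind found in \cite{FJK}. Lemma \ref{lem-incomplete} goes back to \cite{HL}, and we prove it with Mordell's contour integral \cite{Mo}. The shift by $(\frac12,\frac12)$ is familiar from the theory of theta characteristics. The use of horocycles and of mean-square approximation follows Marklof \cite{Ma}, and identity \eqref{lattice-identity} is the standard expansion of a product of two Zak transforms, see \cite{Ja}. Apart from textbook facts, the only result that we quote is Theorem \ref{thm-horocycle}, which is also an input to \cite{CO}.

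The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec-prelim} contains the expansion at a rational point.
\item In Section \ref{sec-resonant} we count the solutions of \eqref{congruence}.
\item In Section \ref{sec-limit} we prove convergence in law, for both kinds of cut-off at once.
\item In Section \ref{sec-tails} we estimate the tails. This is independent of Section \ref{sec-limit}.
\item Section \ref{sec-D} treats the constant $\Drat$, and Section \ref{sec-main} assembles the two theorems.
\item Section \ref{sec-atoms} settles the third point of Remark \ref{rk-compare}.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
Let $\chi_r=\mathbf 1_{(0,r]}$, so that $S_N^{\chi_r}=S_{\lfloor rN\rfloor}$. We handle two cases together.
\begin{itemize}
\item In the \emph{regular case}, $f_1,f_2\in\mathcal S_\eta$ with $\eta>1$, and we set $L=1$.
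\item In the \emph{sharp case}, $f_1=\chi_1$ and $f_2=\chi_r$, and we set $\eta=1$ and $L=4qr$.
\end{itemize}
It is convenient to complete the square and to work, for real $N>0$, with
\begin{align}
\Theta_f(x,N)=N^{-1/2}\sum_{n\in\Z+\beta}f\!\left(\frac nN\right)\e{\tha n^2x+\alpha n},\qquad Y_N(x)=|\Theta_{f_1}(x,N)\,\Theta_{f_2}(x,N)|.
\end{align}
Proposition \ref{prop-limit} will show that $Y_N$ and $|Z_N|$ have the same limiting distribution.

For $(c,d)\in\Z^2$ let
\begin{align}
\theta=\theta(c,d)=\alpha c-\beta d-\tha cd\ \in\ \tfrac1{2q}\Z.
\end{align}
We call $(c,d)$ \emph{reduced} if $c\geq1$ and $\gcd(c,d)=1$, and \emph{resonant} if in addition $\theta\in\Z$. Put $\epsilon=1$ for resonant pairs and $\epsilon=0$ for other reduced pairs. The position of $(x,N)$ relative to $-d/c$ is recorded by
\begin{align}\label{coordinates}
(u,v)=\left(\frac cN,\ N(cx+d)\right)=(\rho\sin\phi,\ \rho\cos\phi),\qquad \rho>0,\quad 0<\phi<\pi.
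\end{align}
By Dirichlet's approximation theorem, for all $x\in\R$ and $N\geq1$ some reduced pair has $(u,v)$ in the box
\[
\mathcal B=\{0<u\leq L,\ |v|\leq1/L\}.
\]

\subsection{The key identity}
Fix a reduced pair $(c,d)$, and let $\omega_n=\e{-\frac{d}{2c}n^2+\alpha n}$ for $n\in\Z+\beta$. Then $\omega_{n+c}=\e{\theta}\omega_n$. Hence, for $k\in\Z+\theta$, the Gauss sum
\begin{align}\label{gauss}
\gamma_k=\frac1c\sum_{n\in(\Z+\beta)/c\Z}\omega_n\,\e{-kn/c}
\end{align}
is well defined. Its modulus does not depend on $k$:
\begin{align}\label{gauss-modulus}
|\gamma_k|^2=\frac1{c^2}\sum_{j=0}^{c-1}\e{-\tfrac{d}{2c}j^2+\alpha j-\tfrac{kj}c}\sum_{n\in(\Z+\beta)/c\Z}\e{-\tfrac{djn}{c}}=\frac1c,
\end{align}
because the inner sum vanishes unless $j=0$.

Let $W$ be continuous, and suppose that $W$ and its Fourier transform are $O((1+|t|)^{-s})$ for some $s>1$. The factor $\omega_n\e{-\theta n/c}$ is constant on each class modulo $c$. Poisson summation for $W(t)\e{\theta t/c}$ over each class therefore gives
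\begin{align}\label{poisson}
\sum_{n\in\Z+\beta}\omega_nW(n)=\sum_{k\in\Z+\theta}\gamma_k\int_\R W(t)\,\e{kt/c}\de t.
\end{align}

\begin{lemma}\label{lem-key}
For integrable $f$ and $k\in\Z+\theta$, let
\[
T_k=N^{-1/2}\gamma_k\int_\R f(t/N)\,\e{\tha(x+d/c)t^2+kt/c}\de t.
\]
Then $|T_k|=\rho^{-1/2}|f_\phi(-k/\rho)|$. If $f$ is regular, then $\Theta_f(x,N)=\sum_{k\in\Z+\theta}T_k$.
\end{lemma}

\begin{proof}
With $t=Nw$, the phase becomes $(\frac12w^2\cos\phi+wk/\rho)/\sin\phi$. By \eqref{fphi}, the integral has modulus $N\sqrt{\sin\phi}\,|f_\phi(-k/\rho)|$ for every real $k$. The first claim follows from \eqref{gauss-modulus} and $c=N\rho\sin\phi$. For regular $f$, the same formula shows that \eqref{poisson} applies to $W(t)=f(t/N)\e{\frac12(x+d/c)t^2}$, which gives the second claim.
\end{proof}

\section{Resonant Fractions}\label{sec-resonant}

\subsection{The constant $C(q)$}
We say that a subset of $\Z^2$ has \emph{density} $\sigma$ if, for every triangle $\mathcal D$, it has $(\sigma\,\mathrm{area}(\mathcal D)+o(1))T^2$ points in $T\mathcal D$ as $T\to\infty$. For sets of reduced pairs we only consider triangles in the half-plane $c\geq0$.

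\begin{lemma}\label{lem-density}
For type $\mathscr C$ there are no resonant pairs. For type $\mathscr H$ the resonant pairs have density $\sigma=2C(q)/\pi^2$.
\end{lemma}

\begin{proof}
If $\gcd(c,d)=1$, then $(c-1)(d-1)$ is even, so $cd\equiv c+d+1\pmod2$. Thus $\theta\in\Z$ is equivalent to \eqref{congruence}. Write $(\alpha+\frac12,\beta+\frac12)=(a/Q,b/Q)$ with $\gcd(a,b,Q)=1$. Adding $\frac12$ affects only the power of $2$ in a denominator. Hence $Q=m$ for type $\mathscr C$, while for type $\mathscr H$ we have $Q=2m$ if $\ell\leq1$ and $Q=q$ if $\ell\geq2$. Condition \eqref{congruence} reads
\[
ac-bd\equiv Q/2\pmod Q,
\]
which is impossible for odd $Q$.

Let $Q$ be even. Call a class $(c,d)$ modulo $Q$ primitive if $\gcd(c,d,Q)=1$. An invertible linear change of variables modulo $Q$ makes $ac-bd$ the first coordinate. So the number of primitive solutions is the number of residues modulo $Q$ coprime to $Q/2$. This is $2\varphi(Q/2)$, where $\varphi$ is Euler's function. By M\"obius inversion, the coprime pairs in each primitive class have density $Q^{-2}\prod_{p\nmid Q}(1-p^{-2})=6/(\pi^2\varphi(Q)\psi(Q))$. Therefore
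\[
\sigma=\frac{12\,\varphi(Q/2)}{\pi^2\varphi(Q)\psi(Q)}.
\]
This equals $4/(\pi^2\psi(m))$ if $Q=2m$, and $2/(\pi^22^{\ell-1}\psi(m))$ if $Q=2^\ell m$ with $\ell\geq2$.
\end{proof}

\subsection{The measure of the resonant arcs}
For $\Omega\subset\{u>0\}$, let $E_N(\Omega)$ be the set of $x\in\R$ for which some resonant pair has $(u,v)\in\Omega$.

\begin{lemma}\label{lem-arcs}
Assume type $\mathscr H$. If $\Omega\subset\{u>0,\ \rho<1\}$ is Jordan measurable, then $\lambda(E_N(\Omega))\to\sigma\,\mathrm{area}(\Omega)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Step functions are dense in $L^1(\R)$, so we may take $\lambda$ to be uniform on an interval $I$. Two distinct reduced pairs satisfy $|uv'-u'v|=|cd'-c'd|\geq1$, so they cannot both have $\rho<1$. Hence $\lambda(E_N(\Omega))$ equals
\[
\nu_N(\Omega)=\sum_{(c,d)\text{ resonant}}\lambda\{x:(u,v)\in\Omega\}.
\]
Since $\nu_N$ is a measure on the half-plane, it is enough to prove that $\nu_N(\Omega)\to\sigma\,\mathrm{area}(\Omega)$ for all rectangles $\Omega=(u_1,u_2]\times(v_1,v_2]$ with $u_1\geq0$.

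A pair with $u_1N<c\leq u_2N$ then contributes an interval of length $(v_2-v_1)/(Nc)$, lying within $O(1/(Nc))$ of $-d/c$. Let $n(c)$ be the number of $d$ for which $(c,d)$ is resonant and $-d/c\in I$. We obtain
\[
\nu_N(\Omega)=\frac{v_2-v_1}{N|I|}\sum_{u_1N<c\leq u_2N}\frac{n(c)+O(1)}{c}.
\]
Lemma \ref{lem-density} gives $\sum_{c\leq T}n(c)\sim\frac12\sigma|I|T^2$, and partial summation gives $\sum_{c\leq T}n(c)/c\sim\sigma|I|T$. The terms $O(1)$ contribute $O(N^{-1}\log N)$. Thus $\nu_N(\Omega)\to\sigma(u_2-u_1)(v_2-v_1)$.
\end{proof}

\section{Limit Theorems}\label{sec-limit}

Let $G=\mathrm{SL}(2,\R)$, let $\Gamma$ be the principal congruence subgroup of level $2q$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash G$. Write $n_x=\sma1x01$ and $a_N=\sma{1/N}00N$. We need the equidistribution of long horocycles; see \cite{Sa}, \cite[Section 7]{EM} and \cite[Section 5]{MS}.

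\begin{theorem}\label{thm-horocycle}
For every absolutely continuous probability measure $\lambda$ on $\R$ and every bounded continuous function $\Phi$ on $\Gamma\backslash G$, we have $\int\Phi(n_xa_N)\de\lambda(x)\to\int\Phi\de\mu$ as $N\to\infty$.
\end{theorem}

\begin{prop}\label{prop-limit}
In both the regular and the sharp case there is $F\in L^1(\mu)$, independent of $\lambda$, such that $\Theta_{f_1}\overline{\Theta_{f_2}}(\,\cdot\,,N)$ and $Z_N$ both converge in law to $F$.
\end{prop}

\begin{proof}
Suppose first that $f_1,f_2$ are Schwartz functions. Then so is
\[
V(u,v)=\int_\R f_1(w+\tfrac u2)\overline{f_2(w-\tfrac u2)}\,\e{vw}\de w.
\]
The function
\[
F_{f_1,f_2}(g)=\sum_{(c,d)\in\Z^2}\e{\theta(c,d)}V\big((c,d)g\big)
\]
is continuous on $G$. It is left $\Gamma$-invariant, because $\e{\theta(c,d)}$ depends only on $(c,d)$ modulo $2q$. In the product $\Theta_{f_1}\overline{\Theta_{f_2}}$, write the two summation variables as $n\pm c/2$ and apply Poisson summation in $n$. This gives
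\begin{align}\label{lattice-identity}
\Theta_{f_1}\overline{\Theta_{f_2}}(x,N)
=\frac1N\sum_{c\in\Z}\ \sum_{n\in\Z+\beta+c/2}f_1\!\left(\tfrac{n+c/2}N\right)\overline{f_2\!\left(\tfrac{n-c/2}N\right)}\e{cnx+\alpha c}
=F_{f_1,f_2}(n_xa_N).
\end{align}
By Theorem \ref{thm-horocycle}, for every bounded Lipschitz function $\Psi:\C\to\R$,
\begin{align}\label{weak}
\int\Psi\big(\Theta_{f_1}\overline{\Theta_{f_2}}(x,N)\big)\de\lambda(x)\longrightarrow\int\Psi(F_{f_1,f_2})\de\mu.
\end{align}

To pass to other cut-offs, let $P=2q^2$. The frequencies $n^2/2$ with $n\in\Z+\beta$ lie in $P^{-1}\Z$, and each occurs at most twice. Hence
\begin{align}\label{mean-square}
\frac1P\int_0^P\Big|\sum_{n\in\Z+\beta}b_n\e{\tha n^2x}\Big|^2\de x\leq2\sum_n|b_n|^2.
\end{align}
In particular, the mean square of $\Theta_f(\,\cdot\,,N)$ is at most $2\|f\|_2^2+o(1)$ whenever $f$ is a linear combination of Schwartz, regular and sharp cut-offs. Apply \eqref{weak} with $\lambda$ uniform on $[0,P]$ and $\Psi=\min(|\cdot|,T)$, and let $T\to\infty$. By Cauchy--Schwarz,
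\[
\|F_{f_1,f_2}\|_{L^1(\mu)}\leq2\|f_1\|_2\|f_2\|_2.
\]
So the sesquilinear map $(f_1,f_2)\mapsto F_{f_1,f_2}\in L^1(\mu)$ extends continuously to $L^2(\R)\times L^2(\R)$.

Now let $f_1,f_2$ be regular or sharp, and put $F=F_{f_1,f_2}$. By $L^1$ approximation we may assume that $\lambda$ has a bounded, compactly supported density. Replace $f_1,f_2$ by Schwartz functions within $\varepsilon$ in $L^2$. This changes the right side of \eqref{weak} by $O(\varepsilon)$, and the left side by $O(\varepsilon)+o(1)$. Hence \eqref{weak} holds for $f_1,f_2$.

Finally,
\[
\e{\tha\beta^2x+\alpha\beta}N^{-1/2}S_N^f(x;\alpha,\beta)=N^{-1/2}\sum_{n\in\Z+\beta}f\!\left(\tfrac{n-\beta}N\right)\e{\tha n^2x+\alpha n}.
\]
For $f=f_1,f_2$, the difference between this and $\Theta_f$ has mean square at most $\frac2N\sum_n|f(\frac{n-\beta}N)-f(\frac nN)|^2$, which tends to $0$. The unimodular factor cancels in the product. Thus $Z_N-\Theta_{f_1}\overline{\Theta_{f_2}}\to0$ in probability.
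\end{proof}

\section{Growth near Rationals and Tail Asymptotics}\label{sec-tails}

\subsection{Regular cut-offs}
Let $f\in\mathcal S_\eta$. In Lemma \ref{lem-key}, the term $k=0$ occurs only if $\epsilon=1$, and every other term satisfies $|T_k|\leq\kappa_\eta(f)\rho^{\eta-1/2}|k|^{-\eta}$. Since $k\in\frac1{2q}\Z$, we obtain, for every reduced pair,
\begin{align}\label{one-term-regular}
\Big|\,|\Theta_f(x,N)|-\epsilon\rho^{-1/2}|f_\phi(0)|\,\Big|\leq2(2q)^\eta\zeta(\eta)\kappa_\eta(f)\,\rho^{\eta-1/2}.
\end{align}

\subsection{Sharp cut-offs}
For an indicator the dual sum need not converge absolutely. An estimate like \eqref{one-term-regular} nevertheless holds with $\eta=1$. It follows by partial summation from the classical bound for incomplete Gauss sums, whose proof we include.

\begin{lemma}\label{lem-incomplete}
Let $c\geq1$, $\gcd(a,c)=1$ and $\xi\in\R$. Any sum of $\e{\frac a{2c}n^2+\xi n}$ over at most $c$ consecutive integers is $O(\sqrt c)$, with an absolute constant.
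\end{lemma}

\begin{proof}
Let $M(c)\sqrt c$ be the supremum of the moduli of all such sums with denominator $c$. Then $M(1)=1$. Let $c\geq2$. Replacing $a$ by $a+c$ amounts to replacing $\xi$ by $\xi+\frac12$. After conjugating if necessary, we may therefore assume that $1\leq a\leq c/2$.

Put $\tau=a/c$ and $p(z)=\frac12\tau z^2+\xi z$. Let the range be $A<n<B$, with $A,B\in\Z+\frac12$ and $B-A\leq c$. By the residue theorem the sum equals $J(B)-J(A)$, where
\[
J(s)=\int_{s+e^{i\pi/4}\R}\frac{\e{p(z)}}{\e z-1}\de z.
\]
For $s\in\{A,B\}$ let $j_s=\lfloor p'(s)\rfloor$. Adding an integer to $\xi$, we may assume that $j_s\geq0$. Insert into $J(s)$ the identity
\[
\frac1{\e z-1}=\sum_{j=1}^{j_s}\e{-jz}+\frac{\e{-j_sz}}{\e z-1}.
\]
The $j$-th term gives a Gaussian integral, equal to $e^{i\pi/4}\tau^{-1/2}\e{-(j-\xi)^2/(2\tau)}$. At $z=s+w$ with $w=te^{i\pi/4}$, the last term gives an integrand of modulus
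\[
e^{-\pi\tau t^2}\,\frac{|\e{(p'(s)-j_s)w}|}{|1+\e w|}\leq e^{-\pi\tau t^2}\,\frac{\max(1,|\e w|)}{|1+\e w|}\ll e^{-\pi\tau t^2}.
\]
So the original sum is
\[
\sqrt{c/a}\,\Big(e^{i\pi/4}\sum_{j_A<j\leq j_B}\e{-\tfrac c{2a}(j-\xi)^2}+O(1)\Big).
\]
The new sum has denominator $a$ and at most $a$ terms. Hence $M(c)\leq\max_{a\leq c/2}\big(M(a)+O(a^{-1/2})\big)$. On iterating, the denominators at least halve until they reach $1$, so $M(c)\leq1+O(\sum_{i\geq0}2^{-i/2})$.
\end{proof}

\begin{prop}\label{prop-sharp}
In the sharp case, let $f=\chi_s$ with $s\in\{1,r\}$. Then $f_\phi(0)=O(r)$, and for every reduced pair with $(u,v)\in\mathcal B$,
\[
|\Theta_f(x,N)|=\epsilon\rho^{-1/2}|f_\phi(0)|+O_q(\rho^{1/2}).
\]
\end{prop}

\begin{proof}
Fresnel integrals are bounded, so $f_\phi(0)\ll\min(r|\sin\phi|^{-1/2},|\cos\phi|^{-1/2})\ll r$.

Set $\gamma_0=T_0=0$ if $\epsilon=0$. By \eqref{poisson}, the measure with mass $\omega_n$ at each $n\in\Z+\beta$ has Fourier series $\sum_{k\in\Z+\theta}\gamma_k\e{kt/c}$, and it has period $2qc$. Therefore
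\[
A(t)=\sum_{0<n\leq t}\omega_n-\gamma_0t\qquad(t\geq0)
\]
has period $2qc$ and the $L^2$-convergent Fourier series
\[
A_0+\sum_{k\neq0}\frac{c\gamma_k}{2\pi ik}\,\e{kt/c}.
\]
By Lemma \ref{lem-incomplete} and \eqref{gauss-modulus}, both $A$ and its mean $A_0$ are $O_q(\sqrt c)$.

Put $\delta=x+d/c$. Integrating by parts and inserting the Fourier series, we find
\begin{align*}
\sqrt N\,(\Theta_f-T_0)&=\int_{(0,sN]}\e{\tha\delta t^2}\de\big(A(t)-A_0\big)\\
&=O_q(\sqrt c)-\sum_{k\neq0}\frac{c\gamma_k}{2\pi ik}\int_0^{sN}\frac{c\delta t}{c\delta t+k}\,\frac{\mathrm d}{\mathrm dt}\e{\tha\delta t^2+kt/c}\de t.
\end{align*}
On the range of integration, $|c\delta t|\leq r|v|\leq\frac1{4q}\leq\frac12|k|$. So the factor $c\delta t/(c\delta t+k)$ is monotone and at most $1/|k|$ in modulus. A second integration by parts shows that the last integral is $O(1/|k|)$. The sum over $k$ is thus $O(\sqrt c\sum_{k\neq0}k^{-2})=O_q(\sqrt c)$. Since $c/N\leq\rho$, the claim follows from the value of $|T_0|$ in Lemma \ref{lem-key}.
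\end{proof}

\subsection{Tail asymptotics}
On $\mathcal B$ we have $\rho\leq2L$. Multiply the estimates for $f_1$ and $f_2$ given by \eqref{one-term-regular} or by Proposition \ref{prop-sharp}. We obtain a constant $K$ such that $h\leq K$ and
\begin{align}\label{one-term}
\left|Y_N(x)-\epsilon\,\frac{h(\phi)}\rho\right|\leq K\rho^{\eta-1}\qquad\text{for every reduced pair with }(u,v)\in\mathcal B.
\end{align}
In the regular case one may take $K=8(8q^2)^\eta\zeta(\eta)^2\kappa_\eta(f_1)\kappa_\eta(f_2)$. In the sharp case $K$ depends only on $q$ and $r$. Define $R_0$ by $R_0^2=2K(2L)^\eta$.

\begin{prop}\label{prop-tail}
\begin{itemize}
\item[(i)] If $(\alpha,\beta)$ has type $\mathscr C$, or if $\Drat(f_1,f_2)=0$, then $Y_N(x)\leq R_0^2$ for all $x\in\R$ and $N\geq1$.
\item[(ii)] Assume type $\mathscr H$. Let $R>R_0$ and $\Delta=K(2K/R^2)^{\eta-1}$. Then the lower and upper limits of $\lambda\{Y_N>R^2\}$ as $N\to\infty$ lie between the two numbers
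\[
\frac{C(q)\Drat(f_1,f_2)}{\pi^2(R^2\pm\Delta)^2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
For each $x$ choose a reduced pair with $(u,v)\in\mathcal B$. The right side of \eqref{one-term} is at most $R_0^2/2$. In the situation of (i) we have $\epsilon h=0$, by Lemma \ref{lem-density} or by the continuity of $h$ on $(0,\pi)$. This proves (i).

For (ii), note that $2K/R^2<1/L$ and $\Delta\leq K\leq R^2/2$. For $t\geq R^2/2$ let
\[
\Omega_t=\{0<\phi<\pi,\ 0<\rho<h(\phi)/t\}.
\]
This set is Jordan measurable, with area $\Drat(f_1,f_2)/(2t^2)$. On it $\rho<2K/R^2$. So it lies in $\mathcal B$ and in the open unit disc, and on it the error in \eqref{one-term} is at most $\Delta$. We claim that
\begin{align}\label{sandwich}
E_N(\Omega_{R^2+\Delta})\subset\{Y_N>R^2\}\subset E_N(\Omega_{R^2-\Delta}).
\end{align}
The first inclusion is immediate from \eqref{one-term}. For the second, let $Y_N(x)>R^2$. The pair chosen above has $\epsilon h(\phi)/\rho>R^2/2$, so it is resonant and $(u,v)\in\Omega_{R^2/2}$. The error is then at most $\Delta$, and $h(\phi)/\rho>R^2-\Delta$. This proves \eqref{sandwich}, and (ii) follows from Lemmata \ref{lem-density} and \ref{lem-arcs}.
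\end{proof}

\section{The constant $\Drat$}\label{sec-D}

Let $I_f(t)=\int_\R f(w)\e{\frac12tw^2}\de w$. The substitution $t=\cot\phi$ in \eqref{def-h} gives
\begin{align}\label{D-as-integral}
\Drat(f_1,f_2)=\int_\R|I_{f_1}(t)|^2|I_{f_2}(t)|^2\de t.
\end{align}
We shall use the boundary uniqueness theorem \cite[Theorem 2.2]{Du}: a nonzero function in a Hardy space $H^p$ of the disc, $0<p\leq\infty$, has nonzero boundary values almost everywhere.

\begin{lemma}\label{lem-D}
We have $\Drat(f_1,f_2)>0$ if and only if neither $f_1$ nor $f_2$ is odd. Moreover, $\Drat(\chi_1,\chi_r)=\Drat(r)$.
\end{lemma}

\begin{proof}
We have $I_f(t)=\int_0^\infty\big(f(\sqrt{2s})+f(-\sqrt{2s})\big)(2s)^{-1/2}\e{ts}\de s$. This vanishes identically exactly when $f$ is odd. It is also bounded and holomorphic in the upper half-plane, so otherwise it is nonzero for almost every real $t$. This proves the first claim.

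The second claim is \cite[Theorem 8.1]{CGO}; here is a direct derivation. The function $|I_{\chi_r}|^2$ is the Fourier transform of the image of Lebesgue measure on $[0,r]^2$ under $s=\frac12(w_1^2-w_2^2)$. In hyperbolic polar coordinates one sees that this image has density $\cosh^{-1}(r/\sqrt{2|s|})$ on $2|s|<r^2$. Plancherel's theorem and the substitution $2|s|=y^2$ turn \eqref{D-as-integral} into
\[
\Drat(\chi_1,\chi_r)=\int_0^12yAB\de y,\qquad A=\cosh^{-1}(1/y),\quad B=\cosh^{-1}(r/y).
\]
Let $a=\sqrt{1-y^2}$ and $b=\sqrt{r^2-y^2}$. The derivatives of $A$, $B$, $\log\frac{b+ra}y$ and $\log(a+b)$ are $-\frac1{ya}$, $-\frac r{yb}$, $-\frac r{yab}$ and $-\frac y{ab}$, respectively. Hence $2yAB$ has the primitive
\[
y^2AB-aB-rbA+(1+r^2)\log\frac{b+ra}{y}-2r\log(a+b).
\]
Its limit at $y=1$ is $\frac12(r-1)^2\log(r^2-1)$, read as $0$ if $r=1$. Its limit at $y=0$ is $r^2\log r-2r\log(r+1)$. The difference is $2\log2$ if $r=1$, and it is \eqref{D(r)} if $r>1$.
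\end{proof}

\section{The main theorems}\label{sec-main}

\begin{proof}[Proof of Theorems \ref{thm-sharp} and \ref{thm-regular}]
By Proposition \ref{prop-limit}, $Z_N$ converges in law to $F$, and both $|Z_N|$ and $Y_N$ converge in law to $|F|$.

If the type is $\mathscr C$, or if $\Drat(f_1,f_2)=0$, then $|F|\leq R_0^2$ almost everywhere by Proposition \ref{prop-tail}(i). Hence $\lambda\{|Z_N|>R^2\}\to0$ for every $R>R_0$.

Otherwise, let $R>R_0$ satisfy $\mu\{|F|=R^2\}=0$. Then $\lambda\{|Z_N|>R^2\}$ and $\lambda\{Y_N>R^2\}$ both converge to $\mu\{|F|>R^2\}$. Since $\Delta/R^2=\frac12(2K)^\eta R^{-2\eta}\leq\frac12$, Proposition \ref{prop-tail}(ii) yields
\begin{align}\label{final}
\mu\{|F|>R^2\}=\frac{C(q)\Drat(f_1,f_2)}{\pi^2R^4}\left(1+O\big((2K)^\eta R^{-2\eta}\big)\right),
\end{align}
with an absolute implied constant. Recall that $\eta=1$ in the sharp case. The statements about $\Drat$ are in Lemma \ref{lem-D}.

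We have excluded at most countably many $R$, so the tail formula \eqref{final} holds for all $R>R_0$ by right continuity. Proposition \ref{prop-atoms} below shows that in fact no $R$ is excluded.
\end{proof}

\begin{remark}
The sums $S_N$ and $\sqrt N\,\Theta_{\chi_1}$ agree, up to a unimodular factor, except for $O(1+|\beta|)$ terms. For type $\mathscr C$, Proposition \ref{prop-tail}(i) with $r=1$ therefore gives $S_N(x;\alpha,\beta)\ll_{q,\beta}\sqrt N$ for all $x$ and $N$. The bound deduced in \cite{CO2} from regular cut-offs is $O_\varepsilon(N^{1/2+\varepsilon})$.
\end{remark}

\section{Absence of atoms}\label{sec-atoms}

The argument below sets congruence restrictions on the spectrum of a Hardy function against boundary uniqueness. This idea was suggested by Aleksandrov's arithmetic approach to pseudocontinuation \cite{Al}.

\begin{prop}\label{prop-atoms}
Assume type $\mathscr H$ and $\Drat(f_1,f_2)>0$. Then $\mu\{|F|=t\}=0$ for every $t>0$.
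\end{prop}

We first record a property of the function $\vartheta(z)=\sum_{n\in\Z+\beta}\e{\frac12n^2z+\alpha n}$ on the upper half-plane. It has period $P=2q^2$.

\begin{lemma}\label{lem-rank}
For type $\mathscr H$, the function $\vartheta$ is not identically zero, and there is $B>0$ with the following property. For every finite $J\subset\Q/P\Z$, the functions $\vartheta(z+j)^{-2}$, $j\in J$, span a space of dimension at least $|J|/B$.
\end{lemma}

\begin{proof}
Formula \eqref{poisson} with $W(t)=e^{-\pi yt^2}$ reads
\[
\vartheta(-d/c+iy)=y^{-1/2}\sum_{k\in\Z+\theta}\gamma_ke^{-\pi k^2/(c^2y)}.
\]
For a resonant pair this is unbounded as $y\to0$, so $\vartheta\not\equiv0$. We claim that for every reduced pair
\[
\tau(-d/c):=-\lim_{y\to0}y\log|\vartheta(-d/c+iy)|=\pi\,\mathrm{dist}(\theta,\Z)^2/c^2.
\]
This can fail only if $\theta\in\Z+\frac12$ and $\gamma_{1/2}=-\gamma_{-1/2}$. In \eqref{gauss}, shift $n$ by an inverse $d^*$ of $d$ modulo $c$. This shows that $\gamma_{k+1}/\gamma_k$ is a constant times $\e{d^*k/c}$. So $\gamma_k=c^{-1/2}\e{p(k)}$ for a real polynomial $p$ of degree at most two, and $\gamma_k/\gamma_{-k}=\e{2kp'(0)}$. If this ratio were $-1$ at $k=\frac12$, it would be $-1$ on all of $\Z+\frac12$, and $\vartheta$ would vanish identically. The claim follows.

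Non-resonant reduced pairs exist, because $\sigma<6/\pi^2$. So $\tau$ attains a positive maximum on $\Q/P\Z$, and it does so on a finite set $A$. Choose greedily $J'\subset J$, with $|J'|\geq|J|/|A|^2$, such that no difference of two distinct elements of $J'$ lies in $A-A$. Fix $\xi\in A$. For $j\in J'$, the function $\vartheta(z+j)^{-2}$ grows exponentially faster than the others indexed by $J'$ along $z=\xi-j+iy$, $y\to0$. The functions indexed by $J'$ are therefore linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-atoms}]
Suppose that $E=\{|F|=t\}$ has measure $2\delta>0$.

\emph{Step 1: a formula for $F$.} Let $k_\phi=\sma{\cos\phi}{-\sin\phi}{\sin\phi}{\cos\phi}$ with $0<\phi<\pi$. We claim that
\begin{align}\label{F-formula}
F(n_xa_Nk_\phi)=\Theta_{(f_1)_\phi}\overline{\Theta_{(f_2)_\phi}}(x,N)\qquad\text{for almost every }(x,N,\phi),
\end{align}
where the series converge in mean square in $x$. The unitary map $f\mapsto f_\phi$ is composed of two multiplications by $\e{\frac12w^2\cot\phi}$, a dilation and the Fourier transform. These correspond to the factorisation $k_\phi=n_{\cot\phi}\,a_{\sin\phi}\,k_{\pi/2}\,n_{\cot\phi}$. Checking each factor, one sees that applying the map to $f_1$ and $f_2$ replaces $V(u,v)$ by $V((u,v)k_\phi)$. So for Schwartz functions \eqref{F-formula} follows from \eqref{lattice-identity}. It extends to our cut-offs by approximation in $L^1\cap L^2$, because \eqref{mean-square} gives
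\[
\int_T^{2T}\!\!\int_0^P|\Theta_{f_\phi}(x,N)|^2\de x\de N\ll_{q,T}|f_\phi(0)|^2+\|f_\phi\|_2^2\leq\frac{\|f\|_1^2}{\sin\phi}+\|f\|_2^2.
\]

\emph{Step 2: long horocycles that meet $E$.} Choose a compact interval $I\subset(0,\pi)$ of positive length on which $h>0$. Let $\Phi(g)$ be the Haar average of $\mathbf 1_E(gg')$ over $g'=n_sa_Tk_\phi$ with $s\in[0,1]$, $T\in[1,2]$ and $\phi\in I$. Then $\Phi$ is bounded and continuous, with mean $2\delta$. Apply Theorem \ref{thm-horocycle} to $\Phi$, and note that $n_xa_Ng'=n_{x+s/N^2}a_{NT}k_\phi$ and $n_P\in\Gamma$. By Fubini's theorem there are $N_\nu\to\infty$ and $\phi_\nu\to\phi_\infty\in I$ for which \eqref{F-formula} holds for almost every $x$, and for which
\[
X_\nu=\{x\in\R/P\Z:\ n_xa_{N_\nu}k_{\phi_\nu}\in E\}
\]
has measure greater than $\delta P$. Define
\[
H_\nu(z)=\prod_{l=1}^2\ \sum_{n\in\Z+\beta}(f_l)_{\phi_\nu}(n/N_\nu)\,\e{\tha n^2z+\alpha n}.
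\]
As a power series in $\e{z/P}$, this function lies in the Hardy space $H^1$, and its exponents are sums of two squares. Its boundary values have constant modulus $N_\nu t$ almost everywhere on $X_\nu$. By dominated convergence, $H_\nu$ tends pointwise on the upper half-plane to a constant multiple of $\vartheta^2$. The constant has modulus $h(\phi_\infty)>0$.

\emph{Step 3: counting dimensions.} Fix an integer $M\geq1$, and let $s(M)$ be the number of residues modulo $M$ that are sums of two squares. By averaging, there is a set $J\subset\frac PM\Z/P\Z$ with $|J|\geq\delta M$ such that $\bigcap_{j\in J}(X_\nu-j)$ has positive measure. After passing to a subsequence, $J$ does not depend on $\nu$. Sorting the exponents modulo $M$ shows that the translates $H_\nu(z+j)$, $j\in J$, span a space of dimension at most $s(M)$.

Suppose that $\sum_jb_jH_\nu(z+j)=0$. Conjugating the boundary values gives $\sum_j\overline{b_j}/H_\nu(x+j)=0$ on a set of positive measure. After clearing denominators, boundary uniqueness extends this relation to the upper half-plane. So the meromorphic functions $1/H_\nu(z+j)$, $j\in J$, also span a space of dimension at most $s(M)$. This bound is expressed by the vanishing of determinants of values, so it passes to the limits $\vartheta(z+j)^{-2}$. Lemma \ref{lem-rank} now gives $s(M)/M\geq\delta/B$ for every $M$.

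However, if a prime $p\equiv3\pmod4$ divides a sum of two squares, then so does $p^2$. Let $M$ be the product of $p^2$ over such primes $p\leq T$. Then $s(M)/M\leq\prod_p\big(1-\frac{p-1}{p^2}\big)$. This tends to $0$ as $T\to\infty$, since the reciprocals of these primes have a divergent sum. We have reached a contradiction.
\end{proof}

\end{document}
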